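# Multipole edge modes of large quantum dots from the exact ground state

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the multipole oscillator strength of the exact $N$-electron ground state of a large quantum dot. The magnetic field is fixed, and the Coulomb interaction is softened at an arbitrary fixed length. For parabolic confinement we prove that the strength of every multipole concentrates on two edge-magnetoplasmon lines, within a distance $O(N^{-1/12}\ln^{3/4}N)$. Kohn's theorem thus extends asymptotically to all multipoles. For radial polynomial confinement we identify the whole limiting strength function, which has two lines only in the parabolic case. For a neutral dot at $B=0$ with the bare Coulomb interaction, we prove that the frequency $\omega\sim\sqrt{q\ln(q_0/q)}$ obtained from sum rules carries a vanishing fraction of the strength.

## I. Introduction

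Quantum dots sustain collective charge oscillations that are seen in far-infrared absorption [1]. In a parabolic dot the dipole strength lies exactly on two lines, whatever the interaction [2,3]. This follows from the separation of the center of mass, which says nothing about multipolarities $L>1$.

The higher modes have been computed in classical hydrodynamics, for sharp edges [4,5] and for parabolic and anharmonic dots [6,7]. Lipparini, Barberán, Barranco, Pi and Serra [8] gave a microscopic description. They solved the equation of motion variationally on a density-functional ground state, and obtained two modes for each $L$ that fulfill the $m_1$ and $m_3$ sum rules. From $E_3=(m_3/m_1)^{1/2}$, and following Ref. [9], they also inferred the law $\omega^2=2nq\ln(q_0/q)$ for a neutral dot of density $n$ at $B=0$. Later work used time-dependent density-functional theory [10] and sum rules in the lowest Landau level [11]. These treatments approximate the ground state. Moreover, $m_1$ and $m_3$ do not decide whether the strength is concentrated.

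For the exact Hamiltonian, Lieb, Solovej and Yngvason [12] obtained the limiting energy and density of large dots. Fluid equations have been derived from $N$-body quantum dynamics [13,14], but for motions of macroscopic amplitude, which do not determine the linear response of the ground state. The closest result is that of Cintio and Morchio [15]. They used the fifth moment to obtain a sharp plasmon in infinite three-dimensional jellium, with a regularized interaction and assumed clustering of correlations.

We also use a fifth moment, and the limiting frequencies are the classical ones of Refs. [6,7]. The new result is that they describe the exact many-electron spectrum, with no assumption on correlations, gaps or nondegeneracy. In two dimensions the restoring force is weak, and a bound on the stress terms by their size alone is of the same order as the main term. The required gain comes from the rigidity of the local Fermi sea.

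Section II states the basic estimate for the equation of motion. We apply it to parabolic dots in Section III and to more general potentials in Section IV. Section V treats neutral dots, and Section VI summarizes. The Appendix proves the basic estimate.

## II. Equation of motion and strength function

In effective atomic units, the Hamiltonian of $N$ spin-$\frac12$ electrons in the plane is

$$H=\sum_i\Big[\tfrac12\Pi_i^2+V(x_i)+b\,\sigma_{z,i}\Big]+\sum_{i<j}v(x_i-x_j),\qquad v(x)=\frac1{\sqrt{|x|^2+d^2}}.\tag{1}$$

Here $\Pi=p+\frac12\omega_cx^\perp$, and $\perp$ denotes rotation by $+\pi/2$. The constants $\omega_c\ge0$, $b$ and $d>0$ are arbitrary and fixed. The length $d$ models the layer thickness and drops out of the limits. We write $z=re^{i\theta}$ for a point of the plane, and take

$$V(x)=R^2U(x/R),\qquad U=\sum_{k=1}^Kc_kr^{2k},\qquad c_k\ge0,\quad c_K>0 .$$

For $U=\frac12\omega_0^2r^2$ this is a fixed parabola.

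**Electrostatics.** Put $\Phi\sigma=r^{-1}*\sigma$, $D_0(\sigma)=\int\bar\sigma\,\Phi\sigma$ and $\eta=\sqrt{1-r^2}$. The charge $(a^2-r^2)^{-1/2}$ of a conducting disk of radius $a$ has potential $\pi^2-2\pi\arccos(a/r)\,1_{r>a}$. Choose the odd polynomial $\lambda$, with nonnegative coefficients, such that $U(r)=2\pi\int_0^r\lambda(a)\arccos(a/r)\,da$. Then

$$\mu(x)=1_{r<1}\int_r^1\frac{\lambda(a)\,da}{\sqrt{a^2-r^2}}\qquad\text{satisfies}\qquad U+\Phi\mu=c+\zeta,\tag{2}$$

where $c$ is constant, $\zeta\ge0$, and $\zeta=0$ on the unit disk. On that disk, $\mu/\eta$ is a positive polynomial. The dot radius $R$ is defined by $N=R^3\int\mu$.

We need a classical fact: *if $P$ is a polynomial of degree $n$, then $\Phi(1_{r<1}P/\eta)$ is a polynomial of degree at most $n$ on the disk.* Indeed, polar coordinates centered at $x$ give

$$\Phi(P/\eta)(x)=\int_0^\pi\! d\theta\int_0^\pi\! d\psi\;P\big(s\,\hat e^\perp+\sqrt{1-s^2}\cos\psi\;\hat e\big),$$

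with $\hat e=(\cos\theta,\sin\theta)$ and $s=x\cdot\hat e^\perp$. Odd powers of the square root integrate to zero. For $P=z^L$ the inner integral is $\pi(ie^{i\theta})^LP_L(s)$, with $P_L$ the Legendre polynomial. Rotational symmetry and the leading coefficient of $P_L$ then give

$$\Phi(z^L/\eta)=\pi^2\frac{(2L-1)!!}{(2L)!!}\,z^L\qquad(r\le1).\tag{3}$$

**Strength function.** Let $\Psi=|0\rangle$ be any ground state, $E_N$ its energy, and $\omega_n$ the excitation energies. For an operator $O$ define

$$\nu_O=\sum_n\omega_n\Big(|\langle n|O|0\rangle|^2\delta_{\omega_n}+|\langle n|O^\dagger|0\rangle|^2\delta_{-\omega_n}\Big),\qquad \|O\|_H^2=\int d\nu_O=\langle[O^\dagger,[H,O]]\rangle .$$

This is a Hilbert seminorm, in which $O\mapsto[H,O]$ acts as multiplication by $\omega$. For every set $I$,

$$\big|\nu_O(I)^{1/2}-\nu_{O'}(I)^{1/2}\big|\le\|O-O'\|_H.\tag{4}$$

We write $\nu_L$ for the measure of $Q_L=\sum_iz_i^L$, normalized to one. Its positive and negative parts describe transitions that change the angular momentum by $+L$ and $-L$.

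Introduce the density and current operators

$$Q(f)=R^2\sum_if(x_i/R),\qquad J(\xi)=\tfrac12\sum_i\big(u\cdot\Pi+\Pi\cdot u\big)_i,\qquad u(x)=R\,\xi(x/R).$$

They obey $i[H,Q(f)]=J(\nabla f)$ exactly. Set

$$\varepsilon=N^{-1/6}(\ln N)^{3/2}.$$

Constants in $\lesssim$ and $O(\cdot)$ do not depend on $N$ or on the choice of ground state.

**Proposition.** *Let $f,g,\xi$ be smooth and compactly supported. Suppose that on the unit disk $\xi$ is a polynomial vector field and $g=-\Phi\,\mathrm{div}(\mu\xi)$. Then*

$$\big\|\,i[H,J(\xi)]+Q(g)+\omega_cJ(\xi^\perp)\big\|_H^2\lesssim R^5\varepsilon,\tag{5}$$

$$\|Q(f)+J(\xi)\|_H^2=R^5\Big[\int\mu\,|\nabla f-\omega_c\xi^\perp|^2+D_0(\mathrm{div}\,\mu\xi)+O(\varepsilon)\Big].\tag{6}$$

*There is also a fixed radial cutoff $\chi\in C_c^\infty$, equal to one on the unit disk, such that every polynomial $P$ satisfies*

$$\|Q(P)-Q(\chi P)\|_H\lesssim e^{-R/2}.\tag{7}$$

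## III. Solution of all multipole modes for the parabolic potential

**Theorem 1.** *Let $V=\frac12\omega_0^2r^2$, fix $L\ge1$, and put*

$$\Omega_L^2=\frac{(2L-1)!!}{(2L-2)!!}\,\omega_0^2,\qquad \omega_{\pm L}=\sqrt{\Omega_L^2+\frac{\omega_c^2}4}\pm\frac{\omega_c}2 .$$

*For $0<\delta<\Omega_L$, let $I_\pm$ be the intervals of radius $\delta$ about $\pm\omega_{\pm L}$. Then*

$$1-\nu_L(I_+\cup I_-)\lesssim\frac{\varepsilon}{\delta^2},\qquad \nu_L(I_\pm)=\frac{\omega_{\pm L}}{\omega_{+L}+\omega_{-L}}+O\Big(\varepsilon^{1/2}+\frac\varepsilon{\delta^2}\Big).\tag{8}$$

*Proof.* Here $\mu=2\omega_0^2\eta/\pi^2$, so Eq. (3) gives $-\Phi\,\mathrm{div}(\mu\nabla z^L)=\Omega_L^2z^L$ on the disk. Apply the Proposition with $f=\chi z^L$, $\xi=\nabla f$ and $g=\Omega_L^2f$.

The field $\xi^\perp+i\xi$ vanishes on the disk, so by Eq. (6) its current has squared norm $O(R^5\varepsilon)$. For $Q=Q(f)$, Eq. (5) therefore becomes

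$$\big\|[H,[H,Q]]-\omega_c[H,Q]-\Omega_L^2Q\big\|_H^2\lesssim\varepsilon\,\|Q\|_H^2 .\tag{9}$$

If $\nu$ is the normalized measure of $Q$, this reads

$$\int(\omega-\omega_{+L})^2(\omega+\omega_{-L})^2\,d\nu\lesssim\varepsilon .$$

The mean square distance to the two points $\pm\omega_{\pm L}$ is thus $O(\varepsilon)$. Chebyshev's inequality gives the first bound.

Polarizing Eq. (6) gives $\int\omega\,d\nu=\omega_c+O(\varepsilon)$. Let $p_\pm$ be the mass nearer to $\pm\omega_{\pm L}$. Then $p_++p_-=1$ and $p_+\omega_{+L}-p_-\omega_{-L}=\omega_c+O(\varepsilon^{1/2})$, which determines the weights. Equations (4) and (7) remove the cutoff. ∎

In particular, if $\Psi$ has angular momentum $L_0$, there are exact eigenstates with angular momenta $L_0\pm L$ and excitation energies $\omega_{\pm L}+O(\varepsilon^{1/2})$.

The operator $O^+=[H,Q]+\omega_{-L}Q$ has, apart from the cutoff, the form proposed in Ref. [8]. By Eq. (9) it solves $[H,O^+]=\omega_{+L}O^+$ with relative error $O(\varepsilon^{1/2})$ in $\|\cdot\|_H$.

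## IV. Axially symmetric polynomial potentials

Let $\mathcal P$ be the space of pairs $Y=(\sigma,\mathbf v)$ on the unit disk for which $\eta\sigma$ and $\mathbf v$ are polynomials. Define

$$\|Y\|^2=D_0(\sigma)+\int\mu|\mathbf v|^2,\qquad \mathcal LY=i\big(-\mathrm{div}\,\mu\mathbf v,\;-\nabla\Phi\sigma+\omega_c\mathbf v^\perp\big).$$

The equation $i\dot Y=\mathcal LY$ is the linearized equation of a cold charged fluid. The operator $\mathcal L$ preserves $\mathcal P$, and integration by parts shows that it is symmetric.

**Theorem 2.** *The operator $\mathcal L$ is essentially self-adjoint. For every polynomial $f$, the measure $R^{-5}\nu_{Q(f)}$ converges weakly, with its total mass, to the spectral measure of $\mathcal L$ in the vector $Y_0=(0,\nabla f)$. For each $L\ge1$, the limit of $\nu_L$ is supported on two points if and only if $U$ is parabolic.*

*Proof.* i) Let $\eta\sigma$ have degree $n$ and put $\phi=\Phi\sigma$. With integrals over the disk,

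$$\int\mu|\nabla\phi|^2\lesssim\int\eta|\nabla\phi|^2\le n(n+1)\int\frac{|\phi|^2}\eta\le\pi^2n(n+1)D_0(\sigma).$$

For the middle step, lift $\phi$ to the unit sphere. There it is a sum of spherical harmonics of degree at most $n$, and the area element is $dx/\eta$. For the last step, $P\mapsto\Phi(P/\eta)$ is a positive operator on $L^2(dx/\eta)$. Its kernel is positive and it maps $1$ to $\pi^2$, so its norm is $\pi^2$ by Schur's test.

If $\sigma=\mathrm{div}\,\mu\mathbf v$ with $\mathbf v$ of degree $n$, then $D_0(\sigma)=-\int\mu\bar{\mathbf v}\cdot\nabla\phi$. The same bound gives $D_0(\sigma)\lesssim(n+2K)^2\int\mu|\mathbf v|^2$.

Thus $\mathcal L$ raises degrees by at most $2K$ and has norm $O(n+1)$ on degree $n$. It follows that $\|\mathcal L^jY\|\le C_Y^{j+1}j!$. A symmetric operator with a dense set of such analytic vectors is essentially self-adjoint (Nelson's theorem [16]). This applies both to $\mathcal P$ and to the span of the vectors $\mathcal L^jY_0$.

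ii) To polynomials $(h,\xi)$ associate

$$O=Q(\chi h)+J(\chi\xi),\qquad Y=(\sigma,\mathbf v)=(\mathrm{div}\,\mu\xi,\ \nabla h-\omega_c\xi^\perp).$$

By Eq. (6), the inner products of the operators $R^{-5/2}O$ converge to those of the vectors $Y$. By Eqs. (5) and (6), $[H,O]$ differs by $o(R^{5/2})$ from the operator associated with $-i(\Phi\sigma,\mathbf v)$. The vector associated with that pair is $\mathcal LY$.

Fix a nonreal number $w$ and $\delta>0$. By i), there is a polynomial $P$ with $\|(\mathcal L-w)P(\mathcal L)Y_0-Y_0\|<\delta$. The operator $O$ associated with $P(\mathcal L)Y_0$ satisfies

$$\|[H,O]-wO-Q(\chi f)\|_H\le R^{5/2}(\delta+o(1)).$$

Both resolvents are bounded by $1/|\mathrm{Im}\,w|$. Letting $N\to\infty$ and then $\delta\to0$, we obtain

$$R^{-5}\int\frac{d\nu_{Q(\chi f)}}{\omega-w}\longrightarrow\big(Y_0,(\mathcal L-w)^{-1}Y_0\big).$$

The total masses converge by Eq. (6). Together with Eqs. (4) and (7), this proves weak convergence.

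iii) For $f=z^L$ put $\sigma_1=\mathrm{div}\,\mu\nabla f=L\mu'(r)z^L/r\neq0$. Then

$$\mathcal LY_0=\omega_cY_0-i(\sigma_1,0),\qquad(\mathcal L^2-\omega_c\mathcal L)Y_0=(0,-\nabla\Phi\sigma_1).$$

The measure has two points exactly when $Y_0,\mathcal LY_0,\mathcal L^2Y_0$ are linearly dependent, that is, when $\Phi\sigma_1\propto z^L$. By Eq. (3) and the positivity of $D_0$, this means $\sigma_1\propto z^L/\eta$. Since $\mu(1)=0$, it is equivalent to $\mu\propto\eta$, and hence to a parabolic $U$. ∎

Within this class of potentials, the two-mode description of Ref. [8] is therefore asymptotically exact only for the parabola.

## V. Edge waves in large neutral dots at zero field

We now take $B=0$ and the bare interaction $1/r$. The confinement is $V=-\Phi\rho_+$, with $\rho_+=n1_{r\le R}$, $N=\pi nR^2$ and $n$ fixed. This is the neutral dot of Ref. [8]. Since $V$ is bounded, we cut the probe off outside the dot. Thus $\nu_L$ is now the normalized measure of $Q(f)$, where $f\in C_c^\infty$ equals $z^L$ on the unit disk.

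**Theorem 3.** *There is an absolute constant $C$ such that, for all $n>0$, $L\ge1$ and $M\ge2$, and any ground states,*

$$\limsup_{R\to\infty}\ \nu_L\{\omega^2>Mnq\}\le C\,\frac{\ln M}M,\qquad q=L/R.\tag{10}$$

*Proof.* i) Let $\mu_N=N^{-1}\sum_i\delta_{x_i/R}$ and $\bar\mu=1_{r\le1}/\pi$. Then

$$H+\tfrac12D_0(\rho_+)=\sum_i\frac{p_i^2}2+\frac{N^2}{2R}\mathcal F,\qquad\mathcal F=\iint_{x\ne y}\frac{d(\mu_N-\bar\mu)^{\otimes2}}{|x-y|}.$$

The trial state of Appendix 1, with $\rho_0=\rho_+$, bounds the ground-state value of this operator by $O(N)$.

Split $1/r=v_\ell+s_\ell$, where $v_\ell=(r^2+\ell^2)^{-1/2}$, $s_\ell\ge0$ and $\int s_\ell=2\pi\ell$. If $D_\ell\ge0$ is the quadratic form of $v_\ell$, then

$$\mathcal F\ge D_\ell(\mu_N-\bar\mu)+\iint_{x\ne y}s_\ell\,d\mu_N^{\otimes2}-\frac1{N\ell}-4\ell .$$

The choice $\ell=N^{-1/2}$ shows that the kinetic energy is $O(N)$ and that $\langle\mathcal F\rangle\to0$. For fixed $\ell$, the first two terms therefore have limiting expectation at most $4\ell$.

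Since $D_\ell$ decreases with $\ell$, it follows that $\mu_N\to\bar\mu$ weakly in probability. Since $1/r\le4s_\ell$ for $r<\ell$, close pairs contribute only $O(\ell)$ to the Coulomb energy. Hence

$$\Big\langle\iint_{x\neq y}k\,d\mu_N^{\otimes2}\Big\rangle\to\iint k\,d\bar\mu^{\otimes2}\tag{11}$$

for every $k$ that is continuous off the diagonal and satisfies $|k|\lesssim|x-y|^{-1}$.

ii) Let $h\in C_c^\infty$ be real, with $\partial_rh=0$ near $r=1$. Put $\xi=\nabla h$ and $J=J(\xi)$. The unitary $e^{-i\tau J}$ moves the scaled positions along the flow $F_\tau$ of $\xi$. Consider

$$E(\tau)=\|(H-E_N)^{1/2}(e^{-i\tau J}-1)\Psi\|^2 .$$

Lower semicontinuity of the quadratic form gives $\int\omega^2d\nu_{Q(h)}=\|J\|_H^2\le E''(0)$.

The kinetic part of $E''(0)$ is $O(N)$. The pair part has the kernel $(\xi(x)\cdot\nabla_x+\xi(y)\cdot\nabla_y)^2|x-y|^{-1}$, to which Eq. (11) applies. The background part involves $(\xi\cdot\nabla)^2\Phi\bar\mu$, which is continuous because $\xi$ is azimuthal near the edge. The flow preserves the disk, so

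$$E''(0)=\frac{N^2}{2R}\Big[\partial_\tau^2D_0\big((F_\tau)_*\bar\mu-\bar\mu\big)\big|_{\tau=0}+o(1)\Big]=\frac{N^2}R\big[D_0(\bar\mu\,\Delta h)+o(1)\big].$$

The resulting bound extends to complex $h$ by adding real and imaginary parts.

iii) Let $0<a\le\frac12$. Take a smooth step $\vartheta$ that vanishes on $(-\infty,\frac12]$ and equals one on $[1,\infty)$. Put

$$h=e^{iL\theta}\int_0^rLs^{L-1}\,\vartheta\big(L(1-s)/a\big)\,ds,$$

cut off beyond $r=2$. On the disk, $h-f$ and $\Delta h$ are supported in a layer of width $a/L$. There $|\nabla(h-f)|\le CL$ and $|\Delta h|\le CL^2/a$.

For radii $r,r'$ in this layer, the $L$-th angular Fourier coefficient of $|x-y|^{-1}$ is at most $C\ln(1/(L|r-r'|))$ in modulus. To see this, split the integral at angle $1/L$ and apply the second mean value theorem beyond it. Therefore

$$\int\bar\mu|\nabla f|^2=2L,\qquad\int\bar\mu|\nabla(h-f)|^2\le CLa,\qquad D_0(\bar\mu\Delta h)\le CL^2\ln\frac1a .$$

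We also have $\|Q(f)\|_H^2=NR^2[\int\bar\mu|\nabla f|^2+o(1)]$, and likewise for $h-f$. Equation (4) and Chebyshev's inequality now bound the left side of Eq. (10) by $C[a+M^{-1}\ln(1/a)]$. Take $a=1/M$. ∎

For fixed $L$, the frequency $\omega^2=2nq\ln(q_0/q)$ corresponds to $M\to\infty$ as the dot grows. A line there carries a vanishing fraction of the strength. By a diagonal argument, the same holds if $L\to\infty$ slowly enough. A logarithmic growth of $RE_3^2$ can only come from a weak high-frequency tail, so it does not give the dispersion law. This agrees with the classical $\sqrt q$ law for a sharp edge [4,5].

## VI. Summary

For the exact ground state of Eq. (1), every multipole of a large parabolic dot has two sharp lines, with explicit weights and an error bound. For anharmonic polynomial confinement the strength converges to a hydrodynamic spectrum with more than two lines. In neutral dots at $B=0$ the strength stays at $\omega^2=O(nq)$.

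Theorems 1 and 2 hold at fixed $B$ and $L$, and they require $d>0$. Some regularization is needed for this method, since the fifth moment diverges for the bare interaction [15]. The case $d=0$ remains open, and we do not claim that the rate is optimal. Theorem 3 needs no regularization, but it bounds the frequencies only from above.

## Appendix

We prove the Proposition. It suffices to treat real $f,g,\xi$. The eigenfunctions of Eq. (1) are Schwartz functions, which justifies the commutators. Put

$$\Theta=R^3\ln R,\qquad\rho_0(x)=R\,\mu(x/R),\qquad\delta\rho=\sum_i\delta_{x_i}-\rho_0,\qquad\mathcal D=D(\delta\rho),$$

where $D$ is the quadratic form of $v$, and $\hat v=2\pi e^{-d|k|}/|k|$. The permitted error is $R^5\varepsilon\asymp\Theta^{3/2}$.

By Plancherel's theorem, $\|\nabla v*\delta\rho\|_{H^j}^2\lesssim\mathcal D$ for each $j$. The same holds with a Gaussian in place of $\nabla v$. The numbers $n_a$ of electrons in the unit squares $a$ therefore obey

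$$n_*:=\max_an_a\lesssim R+\mathcal D^{1/2},\qquad\sum_an_a^2\lesssim R^4+\mathcal D.\tag{A1}$$

### 1. Energy and the local Fermi sea

We use coherent states, as in Thomas–Fermi theory [12]. Fix a smooth, real, radial, normalized $\varphi$ supported in the unit disk, and let

$$\varphi_{qk}(x)=\varphi(x-q)\,e^{i(k-\omega_cq^\perp/2)\cdot x}.$$

Integrals over $k$ in phase space include the spin sum and the factor $(2\pi)^{-2}$. In a fermionic state of density $\rho$, the occupation $m(q,k)$ of $\varphi_{qk}$ lies in $[0,1]$, and

$$\rho_m:=\int m\,dk=\rho*\varphi^2,\qquad\iint k^2m=\Big\langle\sum_i\Pi_i^2\Big\rangle+O(N).$$

Let $\bar m$ be the indicator of $k^2/2<\pi\rho_0(q)$. Define

$$X=\iint\big|\tfrac12k^2-\pi\rho_0\big|\,|m-\bar m|,\qquad\alpha(q)=\int|m-\bar m|\,dk,\qquad\Lambda^2=4\pi\max\rho_0\asymp R .$$

At each $q$, the shell $|k^2/2-\pi\rho_0|\le t$ has measure $O(t)$. Splitting the integral there and optimizing $t$ gives the second of the bounds

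$$|\rho_m-\rho_0|\le\alpha,\qquad\|\alpha\|_2^2\lesssim X,\qquad\iint_{|k|>\Lambda}k^2m\le4X.\tag{A2}$$

The other two are immediate.

*Upper bound.* Let $\mathcal E=\int(\frac\pi2\rho_0^2+V\rho_0)+\frac12D(\rho_0)$. For $v\ge0$, Lieb's variational principle [17] bounds $E_N$ by the Hartree–Fock energy of any one-body matrix between $0$ and $1$ with trace $N$. Choose $\iint\bar m\,|\varphi_{qk}\rangle\langle\varphi_{qk}|$ and drop the negative exchange term. Since $D(\rho_0*\varphi^2)\le D(\rho_0)$, and $V*\varphi^2-V=O(1)$ on the dot,

$$E_{N-1}-|b|\le E_N\le\mathcal E+O(N).$$

Here $E_{N-1}$ is taken in the same potential.

*Lower bound.* Let $w=(r^{-1}-v)*\rho_0$; the kernel $r^{-1}-v$ is integrable. By Eq. (2), any state of $N$ or $N-1$ electrons satisfies

$$\langle H\rangle-\mathcal E\ge X+\tfrac12\langle\mathcal D\rangle+\int(\pi\rho_0-w)(\rho_m-\rho_0)-\int(w-w*\varphi^2)\rho-O(N).$$

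As $\mu\in H^{1/2}$, we have $\int|k||\hat\rho_0|^2\lesssim R^3$. Convexity of $D$ then gives $D(\rho_m-\rho_0)\lesssim\langle\mathcal D\rangle+R^3$. Using $1/|k|\lesssim1+\hat v$, we bound the first integral by $CR^{3/2}(X+\langle\mathcal D\rangle+R^3)^{1/2}$.

The oscillation of $\rho_0$ within distance 2 of $q$ is $O\big(R^{1/2}(1+|R-|q||)^{-1/2}\big)$, and it vanishes for $|q|>R+2$. Its $L^2$ norm is $O(R\sqrt{\ln R})$. By convolution, the same holds for the oscillation $o(q)$ of $w$. The second integral is thus at most

$$\int o\,\rho_m\lesssim R\sqrt{\ln R}\,(R^2+X^{1/2}).$$

Absorbing these errors, we find

$$\tfrac12X+\tfrac14\langle\mathcal D\rangle\le\langle H\rangle-\mathcal E+C\Theta.\tag{A3}$$

In particular, $X+\langle\mathcal D\rangle\lesssim\Theta$ in the ground states of $N$ and $N-1$ electrons.

From now on expectations refer to $\Psi$. By Eq. (A2), for smooth compactly supported $h$,

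$$\|\Pi_1\Psi\|^2\lesssim R,\qquad\Big\langle\sum_ih(x_i/R)\Big\rangle=R^3\!\int h\mu+O(R\Theta^{1/2}),\qquad\int_{r>R}\rho\lesssim R\Theta^{1/2}.\tag{A4}$$

The last bound uses $\int_{r\le R}\rho\ge\int_{r\le R-1}\rho_m$.

### 2. Tails

We use the identity $\langle F\Psi,(H-E_N)F\Psi\rangle=\frac12\langle|\nabla F|^2\rangle$ for real $F$. For $F=\exp\sqrt{1+\mathcal D}$ we have $|\nabla F|^2\lesssim NF^2$. Applying Eq. (A3) to $F\Psi$ gives $\langle(\mathcal D-C_1\Theta)F^2\rangle\le0$, and hence

$$\mathrm{Prob}(\mathcal D>4C_1\Theta)\lesssim e^{-c_1\sqrt\Theta}\quad\text{for some }c_1>0.\tag{A5}$$

Next we show that $E_N-E_{N-1}\le CR^2$. Let $\Psi'$ be a ground state of $N-1$ electrons, and let $h_0=\frac12\Pi^2+V+v*\rho_0+b\sigma_z$. Disjoint trial bumps in the dot show that the lowest $2N$ eigenvalues of $h_0$ are $O(R^2)$. One of the corresponding eigenfunctions, $\psi$, has occupation at most $\frac12$ in $\Psi'$. Thus $\|a^\dagger(\psi)\Psi'\|^2\ge\frac12$, while

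$$(H-E_{N-1})a^\dagger(\psi)\Psi'=a^\dagger(h_0\psi)\Psi'+\int\frac{dp}{(2\pi)^2}\,\hat v(p)\,a^\dagger(e^{ipx}\psi)\,\widehat{\delta\rho}(p)\Psi' .$$

By Cauchy–Schwarz, the right side has norm $O(R^2+\Theta^{1/2})$. This proves the claim.

Consequently $H-E_N\ge V(x_1)-CR^2$ on functions antisymmetric in the other electrons. Take $F=\exp\min(|x_1|,t)$ and let $t\to\infty$. For a large constant $C_0$ this gives

$$\langle e^{2|x_1|}1_{|x_1|>C_0R}\rangle\lesssim R^2e^{2C_0R}.$$

A multiplication operator $G$ has $\|G\|_H^2=\langle|\nabla G|^2\rangle$. Equation (7) follows, with $\chi=1$ on $r\le C_0+2$.

Put $W_i(x)=V(x)+\sum_{j\ne i}v(x-x_j)\ge0$. Pairing $(H-E_N)\Psi=0$ with $\Pi_1^2\Psi$, and using the bound on $E_N-E_{N-1}$, gives

$$\|\Pi_1^2\Psi\|^2\le CR^2\|\Pi_1\Psi\|^2+\langle\Delta W_1(x_1)\rangle\lesssim R^3.\tag{A6}$$

Finally, split $\Pi=\iint k\,|\varphi_{qk}\rangle\langle\varphi_{qk}|$ into $\Pi^<+\Pi^>$ at $|k|=\Lambda$. The operator $\Pi^<$ has norm at most $\Lambda$ and a kernel of range 2. By Eq. (A2), $\sum_i\|\Pi_i^>\Psi\|^2\le4X\lesssim\Theta$. It follows that

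$$\sum_i\big\|(R+\mathcal D^{1/2})^{1/2}\,\Pi_i^>\Psi\big\|^2\lesssim\Theta^{3/2}.\tag{A7}$$

To check that large values of $\mathcal D$ are harmless, note that $\mathcal D\lesssim N^2$ always, and that moving one electron changes $\mathcal D^{1/2}$ by $O(1)$. The event $\mathcal D>8C_1\Theta$ thus lies in an exponentially unlikely event $S$ that does not involve $x_i$. Its indicator commutes with $\Pi_i$ and $\Pi_i^<$, and $\|1_S\Pi_i\Psi\|^2\le\|1_S\Psi\|\,\|\Pi_i^2\Psi\|$.

### 3. The force term

A direct commutation gives

$$i[H,J(\xi)]+Q(g)+\omega_cJ(\xi^\perp)=T-G,\tag{A8}$$

where

$$T=\sum_it_i,\qquad t=\sum_{a,b}\Pi_ae_{ab}\Pi_b,\qquad e_{ab}=\tfrac12(\partial_au_b+\partial_bu_a),$$

$$G=\sum_i\big(u\cdot\nabla V+\tfrac14\Delta\,\mathrm{div}\,u\big)(x_i)-Q(g)+\sum_{i<j}\kappa(x_i,x_j),$$

and $\kappa(x,y)=(u(x)-u(y))\cdot\nabla v(x-y)$. Kernels of this form are familiar from modulated-energy estimates [18].

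Since $\nabla_x\kappa$ vanishes on the diagonal, $\nabla_iG=G_0(x_i)+G_1(x_i)$, with

$$G_0(x)=R\big[\nabla(\xi\cdot\nabla U-g)+I_{d/R}\big](x/R)+O(R^{-3}),\qquad G_1(x)=\int\nabla_x\kappa(x,y)\,\delta\rho(dy).$$

Here $\kappa_\ell=(\xi(x)-\xi(y))\cdot\nabla v_\ell(x-y)$, with $v_\ell=(r^2+\ell^2)^{-1/2}$, and

$$I_\ell=\nabla_x\int\kappa_\ell\,\mu\,dy=\int\big[\mu\,(\nabla_x+\nabla_y)\kappa_\ell+\kappa_\ell\nabla\mu\big]dy .$$

*The term $G_0$.* Both kernels in the last integral are $O(|x-y|^{-1})$. They differ from their values at $\ell=0$ by $O(\min(|x-y|^{-1},\ell^2|x-y|^{-3}))$. Also, since $|\nabla\mu|\lesssim1/\eta$,

$$\int_{|y-x|<s}(\mu+|\nabla\mu|)\,dy\lesssim s^{3/2}.\tag{A9}$$

Dyadic summation gives $|I_\ell|\lesssim1$ and $|I_\ell-I_0|\lesssim\ell^{1/2}$. On the disk,

$$\int\kappa_0\,\mu\,dy=\xi\cdot\nabla\Phi\mu-\Phi\,\mathrm{div}\,\mu\xi=-\xi\cdot\nabla U+g.$$

Thus $G_0=O(R^{1/2})$ inside the dot and $G_0=O(R)$ outside.

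*The term $G_1$.* Write $u=\int\tilde u(p)e^{ipx}dp$ and $\mathsf M(k)=-k\otimes k\,\hat v(k)$. Then

$$G_1=(\nabla u)\,(\nabla v*\delta\rho)+\int dp\;e^{ipx}\big\{[\mathsf M(-i\nabla)-\mathsf M(-i\nabla+p)]\delta\rho\big\}\tilde u(p).$$

For $|p|\le1$ we have $|\mathsf M(k+p)-\mathsf M(k)|\lesssim|p|(1+|k|)e^{-d|k|}$, and $\int|p||\tilde u|\,dp=O(1)$. For $|p|>1$ we use $|\widehat{\delta\rho}|\le2N$; there all moments of $|\tilde u|$ are smaller than any power of $1/R$. Hence $\|G_1\|_{H^2}^2\lesssim1+\mathcal D$. Sobolev's inequality gives $\sum_a\sup_a|G_1|^2\lesssim1+\mathcal D$.

Combining these bounds with Eqs. (A1), (A4) and (A5), we get

$$\|G\|_H^2=\Big\langle\sum_i|\nabla_iG|^2\Big\rangle\lesssim\Theta^{3/2},\qquad\Big\langle\sum_i|\nabla_iG|\Big\rangle\lesssim R^2\Theta^{1/2}.\tag{A10}$$

### 4. The kinetic stress

Write $v=\gamma*\gamma$ with $\hat\gamma=\hat v^{1/2}$, so that $|\nabla^j\gamma|\lesssim(1+r)^{-3/2-j}$. Define

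$$j_y=i[t,\gamma(\cdot-y)]=2\beta_y\cdot\Pi-i\,\mathrm{div}\beta_y,\qquad\beta_y=e\,\nabla\gamma(\cdot-y).$$

For $i\ne l$ we have $[t_i,[v(x_i-x_l),t_l]]=\int j_{y,i}\,j_{y,l}\,dy$. Adding the nonnegative terms with $i=l$ gives

$$\|T\|_H^2\le\sum_i\langle[t_i,[\tfrac12\Pi_i^2,t_i]]\rangle+\sum_i\langle[t_i,[W_i,t_i]]\rangle+\int\Big\|\sum_ij_{y,i}\Psi\Big\|^2dy.\tag{A11}$$

Recall that $e$ is supported in $r\lesssim R$ and that $\nabla^je=O(R^{-j})$.

*First term.* Each commutation either differentiates a coefficient, which removes one $\Pi$ and gains $1/R$, or replaces two components of $\Pi$ by $\pm i\omega_c$. The double commutator therefore has degree at most four in $\Pi$. Its coefficients are $O(R^{-2})$ in degree four, $O(R^{-1})$ in degree three, and $O(1)$ in lower degrees. By Eqs. (A4) and (A6), its contribution is $O(R^4)$.

*Second term.* For any function $W$, the form of $[t,[W,t]]$ on a wave function $\psi$ is bounded by a constant times

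$$\int_{\mathrm{supp}\,e}\Big[\Big(\frac{|\nabla W|}R+\sum_{j=2}^4|\nabla^jW|\Big)(|\Pi\psi|^2+|\psi|^2)+|\nabla W|\,|\psi|\,|\Pi\psi|\Big].$$

Write $W_i=W_0+v*(\delta\rho-\delta_{x_i})$, with $W_0=V+v*\rho_0$. Move one derivative onto $\rho_0$ and use Eq. (A9). On the support of $e$ this gives $|\nabla W_0|\lesssim R$, and $|\nabla^jW_0|\lesssim R^{1/2}$ for $2\le j\le4$. So $W_0$ contributes $O(R^{9/2})$.

The remainder is bounded by $C\sum_i\int\varpi_i(x_i)(|\Pi_i\Psi|^2+|\Psi|^2)$, where

$$\varpi_i=\sum_{j=1}^4|\nabla^jv*(\delta\rho-\delta_{x_i})|\lesssim1+\mathcal D^{1/2}.$$

The function $\varpi_i$ is determined by the other electrons. The part with $\Pi^>$ is controlled by Eq. (A7). Since $\Pi^<$ has finite range, the other parts are at most $C\Lambda^2\langle\sum_i\varpi_i^*(x_i)\rangle$, where $\varpi_i^*$ is the supremum of $\varpi_i$ within distance 4. By Sobolev's inequality and Cauchy–Schwarz over the unit squares,

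$$\sum_i\varpi_i^*(x_i)\lesssim N+\Big(\sum_an_a^2\Big)^{1/2}\mathcal D^{1/2}.$$

These parts therefore contribute $O(R^3\Theta^{1/2})$.

*Third term, high momenta.* Let $\mathsf b(x)=(1+|x|)^{-5/2}$, which is integrable. The field $\beta_y$ and its derivatives are $O(\mathsf b(\cdot-y))$, and $\sum_i\mathsf b(x_i-y)\lesssim n_*$. By pointwise Cauchy–Schwarz and Eq. (A7), the parts of $j_y$ containing $\Pi^>$ and $\mathrm{div}\beta_y$ contribute at most

$$C\sum_i\|n_*^{1/2}\Pi_i^>\Psi\|^2+CN\langle n_*\rangle\lesssim\Theta^{3/2}.$$

*Third term, low momenta.* Here we use that a filled Fermi disk carries no current. Cut $\beta_y$ off smoothly to $|x-q|\le2$, leaving it unchanged for $|x-q|\le1$. Write the result as $\int\tilde\beta_{yq}(p)e^{ipx}dp$. Then

$$\int(1+|p|)\,|\tilde\beta_{yq}(p)|\,dp\lesssim\mathsf b(q-y)\,1_{|q|\le CR}.$$

Let $a_{qk}=a(\varphi_{qk})$. Since $e^{ipx}\varphi_{qk}=\varphi_{q,k+p}$,

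$$\sum_i(\beta_y\cdot\Pi^<)_i=\iint dq\,dp\;\tilde\beta_{yq}(p)\cdot\int_{|k|\le\Lambda}k\,a^\dagger_{q,k+p}a_{qk}\,dk .$$

Where $\bar m(q,k)=0$, we use $\|a^\dagger_{q,k+p}a_{qk}\Psi\|\le m(q,k)^{1/2}$.

Where $\bar m(q,k)=1$, we anticommute the two operators. The anticommutator does not depend on $k$, so it integrates to zero against $k\,\bar m$. What remains obeys

$$\|a_{qk}a^\dagger_{q,k+p}\Psi\|\le(1-m(q,k+p))^{1/2}\le\big[\,|m-\bar m|^{1/2}+1-\bar m\,\big](q,k+p).$$

The part of the Fermi disk that leaves it under a shift by $p$ has area $O(\Lambda|p|)$. By Cauchy–Schwarz, the $k$ integral applied to $\Psi$ therefore has norm $O\big(\Lambda^2(\alpha(q)^{1/2}+|p|)\big)$. Young's inequality and Eq. (A2) give

$$\int\Big\|\sum_i(\beta_y\cdot\Pi^<)_i\Psi\Big\|^2dy\lesssim R^2\int_{|q|\le CR}(1+\alpha)\,dq\lesssim R^3\Theta^{1/2}.$$

All three terms in Eq. (A11) are $O(\Theta^{3/2})$. Together with Eqs. (A8) and (A10), this proves Eq. (5).

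### 5. The norm formula

Let $O=Q(f)+J(\xi)$ and $\mathbf v=\nabla f-\omega_c\xi^\perp$. By Eq. (A8),

$$\|O\|_H^2=-i\big\langle[O,\;J(\mathbf v)-Q(g)+T-G]\big\rangle .$$

The commutator with $G$ is $O(R^3\Theta^{1/2})$ by Eq. (A10). The other commutators give

$$R^2\sum_i\big(\xi\cdot\nabla g+\mathbf v\cdot\nabla f-\omega_c\,\xi^\perp\!\cdot\mathbf v\big)(x_i/R),$$

plus one-body terms. These have coefficients $O(1)$ in degree two in $\Pi$ and $O(R)$ in lower degrees, so by Eq. (A4) they contribute $O(R^{9/2})$.

By Eq. (A4) again, the displayed sum has expectation $R^5\int\mu(\xi\cdot\nabla g+|\mathbf v|^2)+O(R^3\Theta^{1/2})$. Since $\int\mu\,\xi\cdot\nabla g=D_0(\mathrm{div}\,\mu\xi)$, Eq. (6) follows. ∎
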